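# The worst-case FDR of the Benjamini–Hochberg procedure for Gaussian tests is of order q log(1/q)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lei (2026) conjectured that the worst-case false discovery rate of the Benjamini–Hochberg procedure at level $q$, over all Gaussian mean vectors and correlation matrices, is of order $q\sqrt{\log(1/q)}$. We disprove this and determine the order: it is $q\log(1/q)$, for both one- and two-sided tests. We also reduce the leading constant in the best known upper bound from $e$ (two-sided) and $2e$ (one-sided) to $1$.

## 1. Introduction

Let $\phi$ and $Q$ be the standard normal density and upper tail function. We observe $T\sim N_m(\theta,\Sigma)$, where $\Sigma$ is a correlation matrix. One-sided tests of $\theta_i\le0$ use $P_i=Q(T_i)$. Two-sided tests of $\theta_i=0$ use $P_i=2Q(|T_i|)$.

The Benjamini–Hochberg (BH) procedure [2] at level $q$ rejects the $R$ smallest $p$-values, where $R=\max\{k:P_{(k)}\le qk/m\}$, and $R=0$ if there is no such $k$. If $V$ true nulls are rejected, then $\mathrm{FDP}=V/\max(R,1)$ and $\mathrm{FDR}=E\,\mathrm{FDP}$.

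Let $\mathcal F_1(q)$ and $\mathcal F_2(q)$ be the suprema of the FDR over all $m,\theta,\Sigma$, for one- and two-sided tests respectively. Write $L=\log(1/q)$.

### Previous results

- Benjamini and Yekutieli [3] proved $\mathrm{FDR}\le q\sum_{k\le m}1/k$ under any dependence. Su [8] proved $\mathrm{FDR}\le q(1+L)$ when the null $p$-values are positively regression dependent.
- Dobriban [4] disproved the long-standing conjecture that $\mathcal F_2(q)=q$.
- Lei [5] proved the best known lower bound, $\mathcal F_b(q)\ge(1+o(1))\,q\sqrt L/(b\sqrt\pi)$ for $b=1,2$. Conjecture 1 of [5] states that this is asymptotically an equality. Lei proved it for one-factor models.
- Wei [10] proved the conjecture for any fixed or slowly growing number of factors. Wei also proved the best known general upper bounds, $\mathcal F_2(q)\le(e+o(1))qL$ and $\mathcal F_1(q)\le(2e+o(1))qL$. The gap between $q\sqrt L$ and $qL$ is left open in [10, §5].

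### New results

**Theorem 1.** There is an absolute constant $c_0>0$ such that $\mathcal F_b(q)\ge c_0\,q\log(1/q)$ for $b=1,2$ and all $q\in(0,1)$.

**Theorem 2.** There is an absolute constant $C$ such that $\mathcal F_b(q)\le q\log(1/q)+Cq$ for $b=1,2$ and all $q\in(0,1)$. The bound remains true if only the null statistics are jointly Gaussian and the non-null $p$-values are arbitrary.

Thus Lei's conjecture fails by an unbounded factor. The largest nominal level that guarantees $\mathrm{FDR}\le\alpha$ in every Gaussian model has order $\alpha/\log(1/\alpha)$ as $\alpha\to0$. With arbitrary non-null $p$-values, the constant $1$ in Theorem 2 is optimal, because independent nulls already attain it (see [8] and [10, §5]).

### Method

Our method loosely resembles an idea of Tan, Tang and Zhu [9] from high-dimensional goodness-of-fit testing. They project an empirical process on one direction, where a linear conditional mean makes the nuisance drift low-dimensional. They remove that drift rather than estimate it, which leaves a martingale. They then combine many projections so that the best one decides.

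For Theorem 2 we project on one null statistic at a time. The running maximum of the empirical process then splits into the telescoping term that a martingale would give and a one-dimensional drift, for which crude bounds suffice.

For Theorem 1 the nuisance is the unit noise in the non-null statistics. We cancel it by trying every possible correction, with weights chosen so that the right correction decides. Gaussian non-nulls can then imitate an adversary who has seen the data.

No theorem of [9] is used, and our transformations differ from the Khmaladze transformation used there.

## 2. Preliminaries

Put $\lambda=\phi/Q$. This function is increasing, and $x\le\lambda(x)\le x+2$ for $x\ge-1$. Let $p(t)=Q(t)$ for one-sided tests and $p(t)=2Q(t)$ for two-sided tests. For $t\ge0$ define
$$
A(t)=\frac{q\,\#\{\text{null }i:P_i\le p(t)\}}{m\,p(t)},\qquad
B(t)=\frac{q\,\#\{\text{non-null }i:P_i\le p(t)\}}{m\,p(t)} .
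$$

**Lemma 3.** Let $q\le1/2$. If $B(t)\ge1$ for some $t\ge0$, then there is $\tau\ge0$ with $\mathrm{FDP}=A(\tau)=1-B(\tau)$.

*Proof.* The number $k$ of $p$-values that are at most $p(t)$ satisfies $P_{(k)}\le p(t)\le qk/m$. So $R\ge1$. By maximality of $R$, exactly $R$ of the $p$-values are at most $qR/m$. Define $\tau$ by $p(\tau)=qR/m$. ∎

To prove Theorem 1, we construct nulls for which $\sup_tA(t)$ is large (§3), and non-nulls that place $\tau$ where $A$ is large (§4).

## 3. Likelihood ratios with a large maximum

Let $K$ be a large absolute integer and $J\ge1$ an integer. Put
$$
h=\tfrac14\log K,\quad b=2K^J,\quad n=8b^5,\quad d=\binom n2,\quad \Lambda=8K^J,\quad r_j=1-K^{-j}.
$$
Index the coordinates of $\mathbb R^d$ by the edges of the complete graph on $n$ vertices. Let $\mu$ be the law of the vector $\beta_{vw}=x_0x_vx_w/\sqrt n$, where $x_0,\dots,x_n$ are independent uniform signs. This law is symmetric. Define
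$$
M_r(g)=\int e^{r\langle\beta,g\rangle-r^2|\beta|^2/2}\,d\mu(\beta),\qquad M^*=\max_{1\le j\le J}M_{r_j}.
$$
Let $G$ be standard Gaussian in $\mathbb R^d$, independent of $\beta$. Then $M_r$ is the density, with respect to the law of $G$, of the law $\mathbb P_r$ of $r\beta+G$.

**Lemma 4.** If $K$ is a sufficiently large absolute constant, then $E\min(M^*(G),\Lambda)\ge J/2$ for every $J\ge1$.

This is a spiked Wigner model near its critical point. We use the cycle statistics of Aizenman, Lebowitz and Ruelle [1]. It will be essential that $d$ and $\Lambda$ are only exponential in $J$.

*Proof.* For a cycle $\mathcal C$, let $g_{\mathcal C}$ be the product of the coordinates of $g$ along its edges. For $1\le l\le J$ put
$$
S_l(g)=\sum_{K^{l-1}<i\le K^l}\ \sum_{|\mathcal C|=2i}n^{-i}g_{\mathcal C}.
$$
Multiplying each $g_{vw}$ by $x_0x_vx_w$ does not change products along even cycles. So, to compute the joint law of the $S_l$ under $\mathbb P_r$, we may take the coordinates to be independent $N(r/\sqrt n,1)$.

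*Means.* There are $(n)_k/(2k)$ cycles of length $k$, where $(n)_k$ is the falling factorial. Hence
$$
E_rS_l=\sum_{K^{l-1}<i\le K^l}\frac{(n)_{2i}}{n^{2i}}\,\frac{r^{2i}}{4i}.
$$
The sum of $1/(4i)$ over this range lies in $[h-\frac14,h]$. Also $(n)_k/n^k\ge1-k^2/n$, $\ r_j^{2i}\ge1-2iK^{-j}$, and $\sum_{i\ge1}r_j^{2i}\le K^j$. These give
$$
E_{r_j}S_l\ge h-1\quad(l\le j),\qquad E_{r_j}S_l\le1\quad(l>j).\tag{1}
$$

*Variances.* We claim that for $r\le1$ and any nonempty $I\subset\{1,\dots,J\}$,
$$
\operatorname{Var}_r\sum_{l\in I}S_l\le3h|I|.\tag{2}
$$
Edge-disjoint cycles are independent. Two cycles of lengths $k,k'\le b$ with $f\ge1$ common edges contribute at most
$$
n^{-(k+k')/2}\,n^{-(k+k'-2f)/2}(1+1/n)^f\le2n^{-k-k'+f}.
$$
So pairs of identical cycles contribute at most $2h|I|$.

If $\mathcal C\ne\mathcal C'$, their common edges form $s\ge1$ vertex-disjoint paths with $f+s$ vertices in total. Fix $k,k',s$. There are at most $n^k$ choices of $\mathcal C$, and at most $b^{2s}$ choices of the paths in $\mathcal C$. There are at most $(2b)^s$ ways to position and orient these paths in $\mathcal C'$, and at most $n^{k'-f-s}$ choices of its other vertices. Such pairs therefore contribute at most $2b^2\sum_{s\ge1}(2b^3/n)^s\le1$. This proves (2).

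*Identifying $j$.* Suppose $X_1,X_2,\dots$ are centered and every sum of $k$ consecutive terms has variance at most $\sigma^2k$. Their running averages satisfy
$$
\|\bar X_k-\bar X_{k-1}\|_2\le2\sigma/k,\qquad \|\bar X_k+\bar X_{k-1}\|_2\le3\sigma/\sqrt k .
$$
By Cauchy–Schwarz,
$$
E\max_k\bar X_k^2\le E\bar X_1^2+\sum_{k\ge2}E|\bar X_k^2-\bar X_{k-1}^2|\le13\sigma^2.\tag{3}
$$
Let $E_j$ be the set on which $j$ is the unique maximizer of $i\mapsto\sum_{l\le i}(S_l-h/2)$ over $\{1,\dots,J\}$. Center the $S_l$ under $\mathbb P_{r_j}$. By (1), $E_j$ can fail only if a running average of the centered sequence $S_j,S_{j-1},\dots$, or of $S_{j+1},S_{j+2},\dots$, has absolute value at least $h/2-1$. By (2) and (3),
$$
\mathbb P_{r_j}(E_j^c)\le\frac{78h}{(h/2-1)^2}\le\frac14
$$
for large $K$. The sets $E_j$ are disjoint, so $EM^*(G)\ge\sum_j\mathbb P_{r_j}(E_j)\ge3J/4$.

*Truncation.* For independent $\beta,\beta'\sim\mu$ we have $\langle\beta,\beta'\rangle=\pm(\zeta^2-1)/2$, where $\zeta$ is a sum of $n$ independent signs divided by $\sqrt n$. If $\xi$ is an independent standard normal, then
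$$
Ee^{r^2\zeta^2/2}=Ee^{r\zeta\xi}\le Ee^{r^2\xi^2/2}=(1-r^2)^{-1/2}.
$$
Thus $EM_r(G)^2=Ee^{r^2\langle\beta,\beta'\rangle}\le2(1-r)^{-1/2}$, and $EM^*(G)^2\le2JK^J$. Finally,
$$
E\min(M^*,\Lambda)\ge EM^*-E(M^*)^2/\Lambda\ge J/2.\qquad∎
$$

## 4. Gates: cancelling the noise of the non-nulls

A *weighted family* is a finite list of statistics $T_\iota$ with weights $w_\iota>0$. Each $T_\iota$ is an affine function of $G$ and of further independent standard normals, and has variance $1$ and positive mean. If $P_\iota$ is its $p$-value, the *profile* of the family is
$$
\tilde B(t)=\frac q{p(t)}\sum_\iota w_\iota1\{P_\iota\le p(t)\},\qquad t\ge0 .
$$
The next lemma produces a profile whose height is, to any desired accuracy, a function of $G$ that peaks at a prescribed point.

**Lemma 5.** Fix $q$, a box $\mathcal B=[-\Gamma,\Gamma]^d$, a point $c\in\mathcal B$, and $H,\varepsilon>0$. Let $a=1/(8d\Gamma)$. There is a constant $D$ such that, for every sufficiently large $t_0$, there is a weighted family with the following properties.

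1. Its total weight tends to $0$ as $t_0\to\infty$.
2. Outside an event of probability at most $\varepsilon$, if $G\in\mathcal B$ then
$$
\Big|\sup_{t_0\le t\le t_0+D}\tilde B(t)-He^{-a\|G-c\|_\infty}\Big|\le\varepsilon,
$$
and $\tilde B(t)\le\varepsilon$ for all other $t\ge0$.

*Proof.* By rescaling the weights we may assume $H=1$ and $\varepsilon<1$. Put $\delta=\varepsilon/5$. Choose, in this order:

- $y_+>0$ with $2e^{-y_+/2}<\delta$;
- $\gamma\in(0,\frac12)$ with $e^{\gamma y_+}<1+\delta$ and $\gamma^2e^{2y_+}<\delta^3$;
- $y_->0$ with $e^{-\gamma y_-}<\delta^2$;
- an integer $k_0>4e^{2y_-}/\delta$.

Put $\alpha=1-\gamma$. All asymptotic notation below refers to $t_0\to\infty$ with everything else fixed.

*Step 1: carriers.* Let $\sigma=\sqrt{t_0^2-a^2}$. Let $N$ be the least multiple of $k_0$ that is at least $\sigma/\phi(\alpha\sigma)$. Take independent standard normals $\xi_1,\dots,\xi_N$, independent of $G$, and define the *carriers*
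$$
Y_v=\sigma(\xi_v-\alpha\sigma).
$$
Split the carriers into $k_0$ colour classes of equal size, and write $k(v)$ for the colour of $v$. Call $v$ *active* if $-y_-\le Y_v\le y_+$.

The density of $Y_v$, multiplied by $N$, equals $\nu e^{-\alpha y-y^2/(2\sigma^2)}$, where $\nu=N\phi(\alpha\sigma)/\sigma\to1$. For large $t_0$, each of the following statements therefore fails with probability at most $\delta$.

(a) No carrier exceeds $y_+$. Indeed, the expected number that do is at most $\nu e^{-\alpha y_+}/\alpha<\delta$.

(b) $\gamma\sum_{Y_v<-y_-}e^{Y_v}\le\delta$. Indeed, the mean is at most $\nu e^{-\gamma y_-}<\delta^2$.

(c) $|\gamma\sum_{v\text{ active}}e^{Y_v}-1|\le2\delta$. Indeed, the mean of this weighted sum tends to $e^{\gamma y_+}-e^{-\gamma y_-}\in(1-\delta,1+\delta)$, and its variance is at most $\nu\gamma^2e^{2y_+}<\delta^3$.

(d) The active carriers have distinct colours. Indeed, the expected number of active pairs of one colour is at most $(\nu e^{\alpha y_-}/\alpha)^2/k_0<\delta$.

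*Step 2: the statistics.* Let $x_1,\dots,x_{2d}$ be the numbers $\pm a(G_i-c_i)$, and put $\omega=a\|G-c\|_\infty$. Define
$$
f(s)=e^s\,\frac{\#\{i:x_i\ge s\}}{2d}.
$$
If $G\in\mathcal B$, then $\omega\le1/(4d)$. For $s>-\omega$ we then have $f(s)\le(1-\frac1{2d})e^\omega\le e^{-\omega}$. Hence
$$
\sup_sf(s)=f(-\omega)=e^{-\omega}.\tag{4}
$$

Let $O=\delta\mathbb Z\cap[-y_--\delta,\,y_+]$. A *slot* is a vector $o\in O^{k_0}$, which guesses one carrier value for each colour. Give the slots distinct locations $t_o\in\{t_0+1,\dots,t_0+D-1\}$, where $D=|O|^{k_0}+1$.

For every slot $o$, carrier $v$ and index $i\le2d$, include the statistic
$$
T_{o,v,i}=t_o+\frac{Y_v-o_{k(v)}+x_i}{t_0}
\qquad\text{with weight}\qquad
\frac{\gamma\,e^{o_{k(v)}}\,p(t_o)}{2dq}.
$$
Its variance is $(\sigma^2+a^2)/t_0^2=1$. Its mean $\theta$ satisfies
$$
t_o-\theta=\alpha\sigma+O(1/t_0),\qquad \theta=\gamma t_0+O(1)>0.\tag{5}
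$$
The total weight is $O(NQ(t_0))$, which tends to $0$ because $\alpha<1$.

*Step 3: a slot matters only near its location.* Fix a statistic $T\sim N(\theta,1)$ of slot $o$, and put $t_1=t_o-t_0^{-1/2}$.

Through the event $T\ge t$, its contribution to $\tilde B(t)$ at any $t\in[0,t_1]$ is at most $O(Q(t_o))\,1\{T\ge0\}/Q(T\wedge t_1)$. In the two-sided case it also contributes through $T\le-t$. That contribution is at most $O(Q(t_o))\,1\{T\le0\}/Q(|T|)$ at any $t\ge0$. We have
$$
E\frac{1\{T\ge0\}}{Q(T\wedge t_1)}
=\int_0^{t_1}\lambda(t)e^{\theta t-\theta^2/2}dt+\frac{Q(t_1-\theta)}{Q(t_1)}
\le\lambda(t_1)\Big(\frac1\theta+\frac1{t_1-\theta}\Big)e^{\theta t_1-\theta^2/2},
$$
$$
E\frac{1\{T\le0\}}{Q(|T|)}=\int_0^\infty\lambda(t)e^{-\theta t-\theta^2/2}dt .
$$
By (5), both expectations are $O(e^{\theta t_1-\theta^2/2})$. There are $O(N)$ statistics, and (5) also gives
$$
NQ(t_o)e^{\theta t_1-\theta^2/2}=\frac{N\phi(t_o-\theta)}{\lambda(t_o)}\,e^{-\theta/\sqrt{t_0}}=O\big(e^{-\theta/\sqrt{t_0}}\big)\to0 .
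$$
By Markov's inequality, outside an event of probability $\delta$, all these contributions together are at most $\delta$, uniformly in $t$.

From now on assume this bound, statements (a)–(d), and $G\in\mathcal B$. Every statistic of slot $o$ is then at most $t_o+O(1/t_0)$. So, up to the additive error $\delta$, the profile vanishes outside the disjoint windows $|t-t_o|\le t_0^{-1/2}$. Inside such a window it comes only from the upper tails of slot $o$.

*Step 4: the height of a slot.* In the window of slot $o$, write $t=t_o+u/t_0$. Since $\lambda=t_0+O(1)$ there, $p(t_o)/p(t)=(1+o(1))e^u$ uniformly. The contribution of the slot is therefore
$$
(1+o(1))\,\gamma\sum_ve^{Y_v}f\big(u-Y_v+o_{k(v)}\big).
$$
By (a)–(c) and (4), this is at most $(1+o(1))(1+3\delta)e^{-\omega}$, for every slot and every $u$ in its window.

By (d), some slot satisfies $o_{k(v)}\le Y_v<o_{k(v)}+\delta$ for all active $v$. In that slot, at $u=-\omega$, the contribution is at least $(1+o(1))e^{-\delta}(1-2\delta)e^{-\omega}$.

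For large $t_0$, the total error and the total failure probability are thus both at most $5\delta=\varepsilon$. ∎

## 5. Proof of Theorem 1

Fix $K\ge2^{60}$ large enough for Lemma 4, and let $J=\lfloor L/(33\log K)\rfloor$. A single null hypothesis with $\theta=0$ has $\mathrm{FDR}=q$, which settles the case $J=0$. Assume $J\ge1$, and take $d,\Lambda,\mu,M_r$ from §3. Set
$$
\Gamma=\Lambda d,\qquad a=\frac1{8d\Gamma},\qquad \rho=\frac1{6d},\qquad \kappa=\frac{a\rho}4=\frac1{192\,d^3\Lambda}.
$$
Since $d\le2^{16}K^{10J}$, we have $24d^3\Lambda^2\le K^{33J}\le1/q$. This gives
$$
q\Lambda\le8\kappa.\tag{6}
$$
Let $\mathcal B=[-\Gamma,\Gamma]^d$. Chebyshev's inequality gives $\Lambda P(G\notin\mathcal B)\le\Lambda d/\Gamma^2\le1/4$. So Lemma 4 yields
$$
E\big[\min(M^*(G),\Lambda);\,G\in\mathcal B\big]\ge J/4.\tag{7}
$$

Let $\mathcal N\subset\mathcal B$ be a finite $\rho$-net in the sup norm. By continuity in $r$, we can choose distinct numbers $r_c\in(0,1)$, for $c\in\mathcal N$, with $M_{r_c}(c)\ge0.9M^*(c)$. Since $\|\beta\|_1\le d$, the functions $\log M_r$ for $r\le1$, and $\log M^*$, are $d$-Lipschitz in the sup norm. Therefore
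$$
\|G-c\|_\infty\le3\rho\quad\Longrightarrow\quad M_{r_c}(G)\ge0.9e^{-1}M^*(G).\tag{8}
$$

The model has two further parameters, $z$ and $m_0$. We take $z$ large first and then $m_0$ large.

**Non-nulls.** For each $c\in\mathcal N$, apply Lemma 5 with $H=e^{2a\rho}$, $\varepsilon=\kappa/|\mathcal N|$ and $t_0=r_cz$, using fresh carriers. For large $z$, the resulting intervals $I_c=[r_cz,r_cz+D_c]$ are disjoint. Let $\tilde B$ be the sum of the profiles.

The target height $He^{-a\|G-c\|_\infty}$ is at least $1+4\kappa$ if $\|G-c\|_\infty\le\rho$. It is at most $1-3\kappa$ if $\|G-c\|_\infty>3\rho$. So, outside an event of probability $\kappa$, the condition $G\in\mathcal B$ implies both of the following:

(i) $\tilde B(t)\ge1+2\kappa$ for some $t$.

(ii) If $\tilde B(t)>1-2\kappa$, then $t\in I_c$ for some $c$ with $\|G-c\|_\infty\le3\rho$.

Include $\lfloor m_0w\rfloor$ copies of each statistic of weight $w$. There will be $m_0$ nulls. The total weight tends to $0$ as $z\to\infty$, so we can make $m_0/m$ as close to $1$ as we wish and ensure
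$$
(1-\kappa)\tilde B\le B\le\tilde B.\tag{9}
$$

**Nulls.** We use weak loadings, as in [5]. Let
$$
T_i=\frac{\langle\beta_i,G\rangle}z+\sqrt{1-\frac{|\beta_i|^2}{z^2}}\;\epsilon_i,\qquad i\le m_0 .
$$
Here the $\epsilon_i$ are fresh standard normals, and the $\beta_i$ are deterministic with empirical distribution $\mu$.

Write $t=rz$. Uniformly for $0\le r\le2$, $G\in\mathcal B$ and $\beta$ in the support of $\mu$,
$$
\frac{t-\langle\beta,G\rangle/z}{\sqrt{1-|\beta|^2/z^2}}=t+\frac{r|\beta|^2/2-\langle\beta,G\rangle}z+O(z^{-3}).
$$
Since $(\log Q)'=-\lambda$ and $\lambda(x)=x+O(1)$, it follows that
$$
\frac{P(T_i\ge t\mid G)}{Q(t)}=\exp\big(r\langle\beta_i,G\rangle-r^2|\beta_i|^2/2+O(1/z)\big).
$$
The lower tail satisfies the same formula with $-\beta_i$ in place of $\beta_i$. As $\mu$ is symmetric, for either kind of test
$$
E[A(rz)\mid G]=(1+O(1/z))\,\frac{m_0}m\,qM_r(G).
$$
Given $G$, the nulls are independent and of finitely many types. Fix $z$, let $m_0\to\infty$, and apply the Glivenko–Cantelli theorem on $[0,2z]$. For large $z$ and then large $m_0$, outside an event of probability $\kappa$, the condition $G\in\mathcal B$ implies:

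(iii) $A(t)\ge0.8\,qM_{r_c}(G)$ for all $c\in\mathcal N$ and all $t\in I_c$.

**Conclusion.** All the statistics are jointly Gaussian with unit variances. Suppose $G\in\mathcal B$ and (i)–(iii) hold. By (i), (9) and Lemma 3, $\mathrm{FDP}=A(\tau)=1-B(\tau)$ for some $\tau\ge0$.

If $B(\tau)\le1-2\kappa$, then $\mathrm{FDP}\ge2\kappa\ge q\Lambda/4$ by (6). Otherwise (9), (ii), (iii) and (8) give $\mathrm{FDP}\ge qM^*(G)/4$. In both cases
$$
\mathrm{FDP}\ge\frac q4\min(M^*(G),\Lambda).
$$
By (7),
$$
\mathrm{FDR}\ge\frac q4\Big(\frac J4-2\kappa\Lambda\Big)\ge\frac{qJ}{32}\ge\frac{qL}{2112\log K}.\qquad∎
$$

**Remark.** The fraction of non-nulls and all correlations between distinct nulls can be made arbitrarily small. The matrix $\Sigma$ can also be made positive definite. To do so, replace $T$ by $\theta+\sqrt{1-\epsilon^2}(T-\theta)+\epsilon\xi$, with $\xi$ an independent standard Gaussian vector. Almost surely no original $p$-value equals a critical value, so the FDR converges as $\epsilon\to0$.

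## 6. Proof of Theorem 2

Apart from $Q$ and $\lambda$, the notation of this section is independent of §§3–5. The letter $C$ denotes absolute constants.

Let $a_1,\dots,a_n$ be unit vectors in a Euclidean space, and let $G$ be standard Gaussian there. Put $\psi=-\log Q$, which is increasing and convex, and $Y_j(g)=\psi(\langle a_j,g\rangle)$. Each $Y_j(G)$ is standard exponential. Define
$$
N^*=\sup_{u\ge2}\frac{e^u}n\#\{j:Y_j(G)\ge u\}.
$$

**Proposition 6.** For every $\Lambda\ge1$, $\ E\min(N^*,\Lambda)\le\log\Lambda+C$.

This implies Theorem 2 by Su's linking argument [8]. We may assume $q\le e^{-2}$ and that there are $m_0\ge1$ nulls. Write the centered null statistics as $\langle a_i,G\rangle$. Use the vectors $a_i$ for one-sided tests and the $2m_0$ vectors $\pm a_i$ for two-sided tests.

If $R\ge1$, then $t=qR/m\le e^{-2}$, and at most $m_0tN^*$ null $p$-values are at most $t$. So $\mathrm{FDP}\le\min(1,qN^*)$. Now apply Proposition 6 with $\Lambda=1/q$.

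### 6.1 A crude bound

Define the finite, even, convex function
$$
U(g)=\sup_{u\ge\log2}2H_u(g),\qquad H_u(g)=\frac{e^u}{2n}\sum_j\big(\psi(|\langle a_j,g\rangle|)-u\big)_+ .
$$
Wei [10, Theorem 2.1] proved that
$$
P(U(G)>v)\le2/v\qquad(v>0).\tag{10}
$$
We recall the argument. Let $W_j$ be the projection of $G$ onto $a_j^\perp$. For a symmetric convex set $\mathcal K$, the function $z\mapsto P(W_j+za_j\in\mathcal K)$ is even, and it is log-concave by Prékopa's theorem [6]. So it is nonincreasing on $[0,\infty)$. Hence
$$
E[H_u(G)1_{\mathcal K}(G)]=\frac1n\sum_j\int_0^\infty P\big(W_j+\psi^{-1}(u+x)a_j\in\mathcal K\big)\,xe^{-x}\,dx
$$
is nonincreasing in $u$. On a finite increasing grid of values of $u$, stop when $H_u$ first exceeds $v/2$. The continuation sets are symmetric and convex, so the stopped value has mean at most $1$. Markov's inequality and refinement of the grid give (10).

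### 6.2 The drift along one projection

Fix $h\ge8$ and one of the vectors, $a=a_j$, and write $W=W_j$. Let $\Theta(v)=v$ for $v\le h$ and $\Theta(v)=h(1+\log(v/h))$ for $v>h$. For $z>0$ put
$$
D(z)=1\{U(W+za)\le h\}\ \inf_{y\ge0}\frac{\Theta(U(W-ya))}{z+y}.
$$

**Lemma 7.** $\displaystyle\int_0^\infty ED(z)\,dz\le C\log^2h$.

*Proof.* The function $k_v(y)=P(U(W+ya)\le v)$ is even, log-concave and upper semicontinuous. By (10), its Gaussian average is at least $1-2/v$, and hence so is $k_v(0)$. Integrating this tail bound shows that $\Theta_0=\Theta(U(W))$ satisfies
$$
E\Theta_0\le C\log h,\qquad E\Theta_0^2\le Ch .
$$
Taking $y=0$ gives $zED(z)\le C\log h$ for all $z$.

Let $y_*=\sup\{y:k_h(y)\ge1/2\}$. It is positive because the Gaussian average of $k_h$ is at least $3/4$. It is finite because $U(W+ya)\ge\frac2n(\psi(|y|)-\log2)$.

If $z>y_*$, log-concavity and $k_h(0)\ge3/4$ give $k_h(z)\le(2/3)^{z/y_*}$. By Cauchy–Schwarz, $zED(z)\le Ch(y_*/z)^{1/4}$.

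If $z<y_*$, put $c=\sqrt{z/y_*}$, $y=cy_*$ and $v=h/c$. Log-concavity gives $k_v(y)\ge(1-2/v)2^{-c}\ge1-2c$. Moreover,
$$
zD(z)\le\Theta_0\,1\{U(W-ya)>v\}+c\,\Theta(v).
$$
So $zED(z)\le Ch\sqrt c=Ch(z/y_*)^{1/4}$.

Altogether, $zED(z)\le C\min\{\log h,\ he^{-|\log(z/y_*)|/4}\}$. Integrate against $dz/z$. ∎

### 6.3 Proof of Proposition 6

We show that for $2\le s\le\Lambda\le s^2$,
$$
\int_s^\Lambda P(N^*>x)\,dx\le\log(\Lambda/s)+Cs^{-1/2}\log^2s.\tag{11}
$$
Summing (11) over consecutive ranges with $s=2,4,16,256,\dots$ proves the proposition, because the error terms are summable.

Put $\eta=s^{-1/2}$, $h=s^3$, $\mathcal K=\{U\le h\}$ and $u_k=2+k\eta$ for $k\ge0$. Let $\chi(x)=\min\{1,(1+x/\eta)_+\}$ and
$$
A_k(g)=\frac{e^{u_k+\eta}}n\sum_j\chi(Y_j(g)-u_k).
$$
Then $N^*\le\sup_kA_k(G)$.

Clip $\max_{i\le k}A_i$ to the interval $[s,\Lambda]$, and let $\ell_k$ be the logarithm of the result. Put $\ell_{-1}=\log s$ and $\Delta_k=\ell_k-\ell_{k-1}\ge0$. If $\Delta_k>0$ then $e^{\ell_k}\le A_k$. So $e^{\ell_k}-e^{\ell_{k-1}}\le A_k\Delta_k$ for all $k$. Using (10) outside $\mathcal K$, we obtain
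$$
\int_s^\Lambda P(N^*>x)\,dx\le\frac2s+\sum_kE[(1_{\mathcal K}A_k\Delta_k)(G)].\tag{12}
$$

*Projection.* In the $j$-th term of $A_k$, condition on $Y_j(G)=u_k+x$. The sum in (12) becomes
$$
\frac1n\sum_j\int_{-\eta}^\infty e^{\eta-x}\chi(x)\ E\sum_k(1_{\mathcal K}\Delta_k)(W_j+z_ka_j)\ dx,\tag{13}
$$
where $z_k=\psi^{-1}(u_k+x)>0$. The weight $e^{\eta-x}\chi(x)$ has total mass at most $e^{2\eta}$.

*Telescoping.* Fix $j$, $x$ and $W=W_j$. Write $a=a_j$ and $G_k=W+z_ka$. The indices $k$ with $G_k\in\mathcal K$ form a finite interval, which we may assume is a nonempty interval $[k_0,k_1]$. Then
$$
\sum_{k=k_0}^{k_1}\Delta_k(G_k)\le\log(\Lambda/s)+\sum_{k=k_0}^{k_1-1}\big[\ell_k(G_k)-\ell_k(G_{k+1})\big].\tag{14}
$$

*Drift.* Let $z>0$ be such that $g=W+za\in\mathcal K$. Fix $i$, and put $u=u_i-\eta\ge1$ and $\rho_l=\langle a_l,a\rangle$. Only the indices in
$$
\mathcal J=\{l:\rho_l<0,\ Y_l(g)\ge u\}
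$$
can make $A_i$ decrease as $z$ increases. For almost every such $z$,
$$
-\partial_zA_i(W+za)\le\frac{e^{u+2\eta}}{\eta n}\sum_{l\in\mathcal J}|\rho_l|\,\lambda(\langle a_l,g\rangle).
$$
For $l\in\mathcal J$ and any $y,b\ge0$, convexity of $\psi$ gives
$$
(z+y)|\rho_l|\,\lambda(\langle a_l,g\rangle)\le Y_l(W-ya)-u\le b+\big(Y_l(W-ya)-u-b\big)_+ .
$$
Evaluating the definition of $U(g)$ at $u-\frac14>\log2$ gives $e^u|\mathcal J|/n\le6h$. Hence
$$
-\partial_zA_i(W+za)\le\frac{e^{2\eta}}{\eta(z+y)}\big(6hb+e^{-b}U(W-ya)\big).
$$
Choose $b=\log_+(U(W-ya)/h)$ and optimize over $y$. This gives $-\partial_zA_i\le CD(z)/\eta$.

The clipped logarithm is nondecreasing and $1/s$-Lipschitz. Therefore, for every $k$,
$$
-\partial_z\ell_k(W+za)\le\frac{CD(z)}{\eta s}
$$
for almost every $z>0$ with $W+za\in\mathcal K$. These functions of $z$ are locally Lipschitz, and the segment from $G_{k_0}$ to $G_{k_1}$ lies in $\mathcal K$. So the last sum in (14) is at most $\frac C{\eta s}\int_0^\infty D(z)\,dz$.

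Combining this with (12), (13) and Lemma 7,
$$
\int_s^\Lambda P(N^*>x)\,dx\le\frac2s+e^{2\eta}\Big(\log\frac\Lambda s+\frac{C\log^2s}{\eta s}\Big).
$$
Since $\eta=s^{-1/2}$ and $\log(\Lambda/s)\le\log s$, this proves (11). ∎

## 7. What remains open

Theorems 1 and 2 determine the order of $\mathcal F_b(q)$, but not its leading constant when the whole vector is Gaussian. Our $c_0$ is very small, and the construction uses an enormous number of hypotheses. It rules out a better uniform guarantee, but does not show large inflation at practical problem sizes.

Proposition 6 can be read as the Simes inequality [7] with constant $1$, averaged over logarithmic scales of the level and up to a bounded additive error. We do not settle the two-sided Gaussian Simes inequality at a single level; see [10, 11].

## References

1. M. Aizenman, J. L. Lebowitz and D. Ruelle. Some rigorous results on the Sherrington–Kirkpatrick spin glass model. *Comm. Math. Phys.* 112 (1987), 3–20.
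2. Y. Benjamini and Y. Hochberg. Controlling the false discovery rate: a practical and powerful approach to multiple testing. *J. R. Stat. Soc. B* 57 (1995), 289–300.
3. Y. Benjamini and D. Yekutieli. The control of the false discovery rate in multiple testing under dependency. *Ann. Statist.* 29 (2001), 1165–1188.
4. E. Dobriban. The Benjamini–Hochberg procedure can fail to control the FDR for correlated two-sided Gaussian tests. arXiv:2607.12208 (2026).
5. L. Lei. How much can Gaussian dependence inflate the Benjamini–Hochberg procedure's FDR? arXiv:2607.14812 (2026).
6. A. Prékopa. On logarithmic concave measures and functions. *Acta Sci. Math. (Szeged)* 34 (1973), 335–343.
7. R. J. Simes. An improved Bonferroni procedure for multiple tests of significance. *Biometrika* 73 (1986), 751–754.
8. W. J. Su. The FDR-linking theorem. arXiv:1812.08965 (2018).
9. F. Tan, S. Tang and L. Zhu. Asymptotic distribution-free tests for ultra-high dimensional parametric regressions via projected empirical processes and $p$-value combination. arXiv:2601.00541 (2026).
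10. Z. Wei. Uniform FDR consistency of the Benjamini–Hochberg procedure under Gaussian dependence. arXiv:2611.40273 (2026).
11. X. Zhang. Exact Simes inequalities for two-sided Gaussian tests. arXiv:2611.02513 (2026).
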